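\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comm}{\mathrm{c}}

\begin{document}

\title{Tensor products of the tridiagonal operator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk, Paulsen, Todorov and Tomforde proved that the operator system $\cl S$
of tridiagonal $3\times 3$ matrices has equal minimal and maximal tensor
products with every C*-algebra, although it is not completely order isomorphic
to a C*-algebra. We give a short proof that uses only the definitions and
multiplication of block matrices. Both assertions follow from asking whether a
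positive tridiagonal matrix is a sum of two positive $2\times 2$ corners. The
explicit matrix that settles the second assertion also shows that
$\cl S\otimes_{\min}\cl S\neq\cl S\otimes_{\max}\cl S$.
\end{abstract}

\maketitle

\section{Introduction}

The tensor theory of operator systems begun by Kavruk, Paulsen, Todorov and
Tomforde \cite{KPTT} has several notions of nuclearity where the theory of
C*-algebras has one. Their basic example is
\[
\cl S=\operatorname{span}\{E_{i,j}: |i-j|\le 1\}\subseteq M_3 .
\]
They prove that $\cl S\otimes_{\min}A=\cl S\otimes_{\max}A$ for every
C*-algebra $A$, and that $\cl S$ is not completely order isomorphic to a
C*-algebra \cite[Theorem~5.16]{KPTT}. This is the result announced at the end
of their abstract, and our aim is to give it a simpler proof.

The original proof of the first assertion performs one step of the Cholesky
algorithm. It then appeals to the nuclearity of $M_2$ and to the agreement of
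the operator system and C*-algebraic maximal tensor products
\cite[Theorem~5.12]{KPTT}. The proof of the second assertion is unrelated to
that of the first. It uses the classification of finite-dimensional
C*-algebras, their injectivity, the bimodule property of completely positive
projections, and the description of completely positive Schur multipliers. A
third argument, which computes the dual of $\cl S$ by positive completions,
shows that $\cl S$ is not $(\min,\max)$-nuclear \cite[Theorem~5.18]{KPTT}.

Other proofs also pass through general theory. The first assertion follows
from the completion theorem of Paulsen and Rodman \cite{PR} together with the
theory of the commuting tensor product
\cite[Theorem~6.7 and Proposition~6.11]{KPTT}. The negative assertions follow
from the C*-envelope argument of Gupta and Luthra \cite[Theorem~6.1]{GL}. Han
and Paulsen \cite{HP} deduce from results of Choi--Effros and
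Effros--Ozawa--Ruan that a finite-dimensional $(\min,\max)$-nuclear operator
system must be a C*-algebra. Recently Dor-On and Russell \cite{DR} determined
all graph operator systems that satisfy the first assertion.

We keep the Cholesky step of \cite{KPTT} and remove all the other tools. That
step splits a strictly positive tridiagonal matrix over a C*-algebra into two
positive corners, and a split matrix has exactly the form required by the
definition of the maximal tensor product. Our observation is that the same step
proves the second assertion. Complete order isomorphisms preserve splitting,
and one can write down a positive tridiagonal matrix over $\cl S$ that does not
split.

Section~2 recalls the definitions and Section~3 contains the whole proof. The
remaining sections are not needed for it. In Section~4 we show that splitting
describes the maximal cone exactly, so that the Cholesky decomposition is in
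fact equivalent to the first assertion. We deduce, without duality, that
$\cl S$ is not $(\min,\max)$-nuclear and does not approximately factor through
C*-algebras. Section~5 treats the commuting tensor product. No result from the
papers cited above is used in any proof.

\section{Preliminaries}

In this section we fix notation. As in \cite{KPTT}, C*-algebras are unital. An
{\bf operator system} is a self-adjoint subspace $\cl T\subseteq\cl B(H)$
containing the identity $1$, and $M_n(\cl T)$ is ordered as a subspace of
$\cl B(H^n)$. For a linear map $\phi$ we write $\phi^{(n)}$ for its entrywise
action on $n\times n$ matrices. A {\bf complete order isomorphism} is a
completely positive bijection with completely positive inverse. It need not be
unital.

The letter $\cl S$ always denotes the tridiagonal system above. We identify
\[
M_n(\cl S\otimes\cl T)=\cl S\otimes M_n(\cl T)\subseteq M_3(M_n(\cl T)),
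\]
so that its elements are the tridiagonal $3\times3$ matrices over
$M_n(\cl T)$.

The {\bf minimal tensor product} $\cl S\otimes_{\min}\cl T$ has as its positive
cones the sets $C_n^{\min}(\cl S,\cl T)$ of all $u\in M_n(\cl S\otimes\cl T)$
such that $(\phi\otimes\psi)^{(n)}(u)\ge0$ whenever $\phi:\cl S\to M_k$ and
$\psi:\cl T\to M_m$ are unital and completely positive. The {\bf maximal tensor
product} $\cl S\otimes_{\max}\cl T$ has the cones
\[
C_n^{\max}(\cl S,\cl T)=\{u: u+r1\in D_n^{\max}(\cl S,\cl T)
\text{ for all } r>0\},
\]
where $D_n^{\max}(\cl S,\cl T)$ consists of the matrices
\[
\alpha(P\otimes Q)\alpha^*,\qquad P\in M_k(\cl S)^+,\quad
Q\in M_m(\cl T)^+,\quad \alpha\in M_{n,km},\quad k,m\in\bb N.
\]

The following facts are standard, and we check them for completeness.

\begin{lemma}\label{l_min}
The cone $C_n^{\min}(\cl S,\cl T)$ consists of the positive tridiagonal
matrices over $M_n(\cl T)$, and it contains $C_n^{\max}(\cl S,\cl T)$.
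\end{lemma}

\begin{proof}
If $u\in C_n^{\min}(\cl S,\cl T)$, take for $\phi$ the inclusion
$\cl S\to M_3$ and for $\psi$ the compressions to finite-dimensional subspaces
of $H$. This gives $u\ge0$ on $H^{3n}$. Conversely, if $u\ge0$, then
$(\id\otimes\psi)^{(n)}(u)$ is a positive element of $M_{nm}(\cl S)$, and it
remains positive when $\phi$ is applied. Finally, every
$\alpha(P\otimes Q)\alpha^*$ is a positive operator, and so is every limit of
such operators.
\end{proof}

\section{The tridiagonal operator system}

In this section we prove the theorem of Kavruk, Paulsen, Todorov and Tomforde.

\begin{definition}
Let $\cl T$ be an operator system. We say that
\begin{equation}\label{eq_u}
u=\begin{pmatrix} a&x&0\\ x^*&d&y^*\\ 0&y&b\end{pmatrix}\in M_3(\cl T)
\end{equation}
\emph{splits over} $\cl T$ if there is $z\in\cl T$ such that
\begin{equation}\label{eq_split}
\begin{pmatrix} a&x\\ x^*&z\end{pmatrix}\ge0
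\qquad\text{and}\qquad
\begin{pmatrix} d-z&y^*\\ y&b\end{pmatrix}\ge0 .
\end{equation}
\end{definition}

If $z$ splits $u$ and $\phi$ is completely positive, then $\phi(z)$ splits
$\phi^{(3)}(u)$. Thus completely positive maps preserve splitting.

\begin{lemma}\label{l_alg}
Let $A$ be a C*-algebra. If $u\in M_3(A)^+$ has the form \eqref{eq_u} and $a$
is invertible, then $u$ splits over $A$.
\end{lemma}

\begin{proof}
Take $z=x^*a^{-1}x$. The two matrices in \eqref{eq_split} are then
\[
\begin{pmatrix}a\\ x^*\end{pmatrix}a^{-1}\begin{pmatrix}a&x\end{pmatrix}
\qquad\text{and}\qquad V^*uV,\qquad\text{where }
V=\begin{pmatrix}-a^{-1}x&0\\1&0\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l_max}
A matrix $u$ that splits over $M_n(\cl T)$ belongs to
$D_n^{\max}(\cl S,\cl T)$.
\end{lemma}

\begin{proof}
Let $Q\in M_4(M_n(\cl T))^+$ be the direct sum of the two matrices in
\eqref{eq_split}, and let
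\[
P=\begin{pmatrix}E_{1,1}&E_{1,2}\\E_{2,1}&E_{2,2}\end{pmatrix}\oplus
\begin{pmatrix}E_{2,2}&E_{2,3}\\E_{3,2}&E_{3,3}\end{pmatrix}\in M_4(\cl S).
\]
Since $E_{i,j}=E_{i,2}E_{j,2}^*$, the matrix $P$ is positive. Let $\alpha$ be
the block row, indexed by pairs $(i,k)\in\{1,\dots,4\}^2$, with entries
$\delta_{i,k}I_n$. Then
\begin{equation}\label{eq_sum}
u=\sum_{i,j=1}^4P_{i,j}\otimes Q_{i,j}=\alpha(P\otimes Q)\alpha^*,
\end{equation}
as required.
\end{proof}

\begin{lemma}\label{l_w}
Let $x=E_{2,1}+E_{2,3}$ and $y=E_{2,1}-E_{2,3}$. The matrix
\[
w=\begin{pmatrix}1&x&0\\0&y&1\end{pmatrix}^{\!*}
\begin{pmatrix}1&x&0\\0&y&1\end{pmatrix}
=\begin{pmatrix}1&x&0\\x^*&x^*x+y^*y&y^*\\0&y&1\end{pmatrix}
\]
belongs to $M_3(\cl S)^+$ and does not split over $\cl S$.
\end{lemma}

\begin{proof}
We have
\[
x^*x=E_{1,1}+E_{3,3}+(E_{1,3}+E_{3,1}),\qquad
y^*y=E_{1,1}+E_{3,3}-(E_{1,3}+E_{3,1}).
\]
Hence $d=x^*x+y^*y$ lies in $\cl S$, and $w\in M_3(\cl S)^+$. Suppose that $z$
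splits $w$. Conjugating the matrices in \eqref{eq_split} by the columns
$\left(\begin{smallmatrix}-x\\1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1\\-y\end{smallmatrix}\right)$, respectively, gives
\[
x^*x\le z\le d-y^*y=x^*x .
\]
So $z=x^*x$, which is not in $\cl S$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.16]{KPTT}}]\label{th_main}
For every C*-algebra $A$ we have
$\cl S\otimes_{\min}A=\cl S\otimes_{\max}A$. The operator system $\cl S$ is not
completely order isomorphic to any C*-algebra.
\end{theorem}

\begin{proof}
Let $u\in C_n^{\min}(\cl S,A)$, so that $u$ is a positive tridiagonal matrix
over the C*-algebra $M_n(A)$. For each $r>0$, the matrix $u+r1$ splits by
Lemma~\ref{l_alg}, and so lies in $D_n^{\max}(\cl S,A)$ by Lemma~\ref{l_max}.
Thus $u\in C_n^{\max}(\cl S,A)$. The reverse inclusion is in
Lemma~\ref{l_min}.

Suppose that $\phi:\cl S\to A$ is a complete order isomorphism onto a
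C*-algebra. Then $\phi(1)$ is an order unit of $A$, hence invertible. By
Lemma~\ref{l_alg}, $\phi^{(3)}(w)$ splits over $A$. Applying $\phi^{-1}$ shows
that $w$ splits over $\cl S$, contrary to Lemma~\ref{l_w}.
\end{proof}

\begin{remark}
{\rm Lemma~\ref{l_alg} is the Cholesky step of \cite{KPTT}, a technique that
those authors trace to \cite{PPS} and \cite{PR}. The second equality in
\eqref{eq_sum} is the computation of \cite[Lemma~5.2]{KPTT}, and Han and
Paulsen \cite{HP} point out that the nuclearity of matrix algebras can be
checked by a direct calculation with these cones.

Lemma~\ref{l_w} also has a scalar ancestor. As a $9\times9$ matrix, $w$ has a
principal $4\times4$ submatrix of rank two whose pattern is a four-cycle. Agler,
Helton, McCullough and Rodman \cite{AHMR} showed that a pattern which is not
chordal carries positive matrices that are not sums of positive matrices
supported on cliques. What we add is the use of such a matrix to prove the
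negative assertions about $\cl S$.}
\end{remark}

\section{The maximal tensor product}

In this section we prove the converse of Lemma~\ref{l_max} and apply it to
nuclearity. Recall that $\cl S$ would be {\bf $(\min,\max)$-nuclear} if
$\cl S\otimes_{\min}\cl T=\cl S\otimes_{\max}\cl T$ for every operator system
$\cl T$.

\begin{lemma}\label{l_closed}
If $\cl T$ is finite dimensional, then the set of matrices that split over
$\cl T$ is closed.
\end{lemma}

\begin{proof}
Condition \eqref{eq_split} implies $0\le z\le d$. Along a convergent sequence
of split matrices, the elements $z$ are therefore bounded. Any cluster point of
them splits the limit.
\end{proof}

\begin{proposition}\label{p_cone}
For every operator system $\cl T$, the set $D_n^{\max}(\cl S,\cl T)$ consists
exactly of the matrices that split over $M_n(\cl T)$.
\end{proposition}

\begin{proof}
One inclusion is Lemma~\ref{l_max}. For the other, let
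$u=\alpha(P\otimes Q)\alpha^*$ with $P\in M_k(\cl S)^+$ and
$Q\in M_m(\cl T)^+$. Regard $P$ as a positive tridiagonal matrix over $M_k$.
Each $P+r1$ with $r>0$ splits over $M_k$ by Lemma~\ref{l_alg}, so $P$ splits by
Lemma~\ref{l_closed}. The map $\theta:M_k\to M_n(\cl T)$ given by
$\theta(c)=\alpha(c\otimes Q)\alpha^*$ is completely positive, and
$u=\theta^{(3)}(P)$. Hence $u$ splits.
\end{proof}

The next theorem contains \cite[Theorem~5.18(4)]{KPTT}, with $\cl S$ itself in
place of its dual as the second factor.

\begin{theorem}\label{th_non}
The following hold.
\begin{itemize}
\item[(i)] $\cl S\otimes_{\min}\cl S\neq\cl S\otimes_{\max}\cl S$. In
particular, $\cl S$ is not $(\min,\max)$-nuclear.
\item[(ii)] There is no net of C*-algebras $A_\lambda$ and completely positive
maps $\phi_\lambda:\cl S\to A_\lambda$, $\psi_\lambda:A_\lambda\to\cl S$ with
$\psi_\lambda\circ\phi_\lambda\to\id_{\cl S}$ pointwise.
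\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{l_min}, $w\in C_1^{\min}(\cl S,\cl S)$. If $w$ were in
$C_1^{\max}(\cl S,\cl S)$, then $w+r1$ would split over $\cl S$ for all $r>0$
by Proposition~\ref{p_cone}. By Lemma~\ref{l_closed} so would $w$, contrary to
Lemma~\ref{l_w}.

(ii) Suppose that such a net exists. For $r>0$, the matrix
$\phi_\lambda^{(3)}(w)+r1$ splits over $A_\lambda$ by Lemma~\ref{l_alg}, so its
image under $\psi_\lambda^{(3)}$ splits over $\cl S$. Let $r\to0$ and then take
the limit in $\lambda$. By Lemma~\ref{l_closed}, $w$ splits over $\cl S$, again
a contradiction.
\end{proof}

\section{The commuting tensor product}

In this section we recover the last of the nuclearity properties of $\cl S$
found in \cite{KPTT}. The {\bf commuting tensor product}
$\cl S\otimes_{\comm}\cl T$ declares $u\in M_n(\cl S\otimes\cl T)$ positive if
$(\phi\cdot\psi)^{(n)}(u)\ge0$ for all completely positive maps
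$\phi:\cl S\to\cl B(K)$ and $\psi:\cl T\to\cl B(K)$ with commuting ranges. Here
$(\phi\cdot\psi)(s\otimes t)=\phi(s)\psi(t)$. The first statement below is the
case of \cite[Proposition~6.11]{KPTT} in which the graph is the path on three
vertices.

\begin{proposition}
For every operator system $\cl T$ we have
$\cl S\otimes_{\min}\cl T=\cl S\otimes_{\comm}\cl T$. Consequently,
$\cl S\otimes_{\comm}\cl S\ne\cl S\otimes_{\max}\cl S$.
\end{proposition}

\begin{proof}
Testing on pairs of the form $\phi(\cdot)\otimes1$ and $1\otimes\psi(\cdot)$
shows that the commuting cones lie in the minimal ones. Conversely, let
$u\in C_n^{\min}(\cl S,\cl T)$, let $\phi$ and $\psi$ have commuting ranges,
and let $r>0$. The commutant $A=\phi(\cl S)'$ is a C*-algebra containing
$\psi(\cl T)$. By Lemma~\ref{l_alg} and \eqref{eq_sum},
\[
(\id\otimes\psi)^{(n)}(u)+r1=\sum_{i,j=1}^4P_{i,j}\otimes Q_{i,j}
\]
with $P\in M_4(\cl S)^+$ and $Q\in M_4(M_n(A))^+$. Write $Q=R^*R$ with
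$R\in M_4(M_n(A))$. The entries of $R$ commute with $I_n\otimes\phi(\cl S)$, so
\[
(\phi\cdot\psi)^{(n)}(u)+r\,I_n\otimes\phi(1)
=\sum_{k=1}^4\sum_{i,j=1}^4
R_{k,i}^*\bigl(I_n\otimes\phi(P_{i,j})\bigr)R_{k,j}\ge0 .
\]
Letting $r\to0$ proves the first statement. The second follows from
Theorem~\ref{th_non}(i).
\end{proof}

\end{document}
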